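\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\trop}{\operatorname{trop}}

\title{\bf Tropical compactifications of genus two\\ moduli spaces at all levels}
\author{Claude}
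\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the intrinsic torus of the moduli space of genus $2$ curves with
level $n$ structure, for every $n\geq2$. Its dimension is $0$, $9$, $24$, $54$,
$108$ or $153$, and its characters are roots of monomials in $370$ theta
constants. The Igusa compactification is a tropical compactification if and only
if $n$ divides $144$. This extends the theorem of Ren, Sam and Sturmfels on the
Burkhardt quartic, which is the case $n=3$, to its full range. We also prove their
conjecture relating the tropical Burkhardt quartic to tropical curves, with
explicit edge lengths, in every residue characteristic other than $3$. In residue
characteristic $3$ it is false.
\end{abstract}

\section{Introduction}

To tropicalize a variety $X$ one must first map it to a torus, and all such maps
come from units. The group $\mathcal{O}(X)^*/\C^*$ is a lattice, and the torus with
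this character lattice is the \emph{intrinsic torus} of $X$. The variety is
\emph{very affine} if it embeds there as a closed subvariety. Its closure
$\overline X$ in a toric variety $\PP(\Sigma)$ with torus $T$ is then a
\emph{tropical compactification} if $\overline X$ is complete and the
\emph{structure map} $T\times\overline X\to\PP(\Sigma)$ is flat and surjective. It
is \emph{sch\"on} if that map is also smooth \cite{Tev}. This paper asks when a
classical compactification of a moduli space of genus $2$ curves arises in this way.

Modular curves show what one might hope for. The rank of the unit group of the
open modular curve of level $n$ is one less than the number of cusps. Up to roots,
all units are monomials in theta constants with rational characteristics
\cite{KL}. So the intrinsic torus grows with the level.

Now let $\M_2(n)$ be the coarse moduli space of smooth genus $2$ curves with level
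$n$ structure, and let $X_n$ be its Igusa compactification. For $n=2$ we have
$X_2=\overline{\M}_{0,6}$, which is the tropical compactification given by the
space of trees with six leaves \cite{Tev}. For $n=3$ the moduli space is an open
part of the Burkhardt quartic $\cB$. Ren, Sam and Sturmfels
\cite[Theorem 4.7]{RSS} proved that its intrinsic torus has dimension $24$ and
that $X_3$ is the tropical compactification given by $\trop(\cB)$.

We solve the problem for all $n\geq 2$. The intrinsic torus of $\M_2(n)$ does not
keep growing: its dimension depends only on $\gcd(n,12)$. We describe its
character lattice in Theorem~\ref{thm:units}. Our main result,
Theorem~\ref{thm:main}, says that
\[
X_n \text{ is a tropical compactification of } \M_2(n)
\ \iff\ \M_2(n)\text{ is very affine}\ \iff\ n \text{ divides } 144 .
\]
Thus there are twelve such levels beyond $2$ and $3$. They give three new fans,
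which are listed in Table~\ref{tab:census}.

\begin{table}[h]
\centering\small
\begin{tabular}{|c|c|r|r|r|l|}
\hline
$\gcd(n,12)$ & torus dimension & rays & $2$-cones & $3$-cones & very affine levels $n$\\
\hline
1 & 0 & 0 & 0 & 0 & none\\
2 & 9 & 25 & 105 & 105 & 2\\
3 & 24 & 85 & 600 & 880 & 3, 9\\
4 & 54 & 280 & 3360 & 6720 & 4, 8, 16\\
6 & 108 & 1500 & 43200 & 144000 & 6, 18\\
12 & 153 & 19200 & 1382400 & 9216000 & 12, 24, 36, 48, 72, 144\\
\hline
\end{tabular}
\caption{The intrinsic torus of $\M_2(n)$ and its fan.}
\label{tab:census}
\end{table}

Parts of the second column are known in other languages. The dimension of the
torus is the first Betti number of the level $n$ mapping class group
(Corollary~\ref{cor:betti}). McCarthy \cite{McC} showed that this number is
positive when $2$ or $3$ divides $n$, and Kordek and Margalit \cite{KM} found the
value $54$ for $n=4$. Cl\'ery and Gritsenko \cite{CG} classified the Siegel modular
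forms for groups of Hecke type whose divisor is the orbit of the diagonal, taken
once. For $\Gamma_0(N)$ they exist only when $N\leq4$. The idea that torsion points
of order $3$ and $4$ on a genus $2$ Jacobian produce units goes back to Grant
\cite{Gra}.

The paper is arranged as follows. In Section~\ref{sec:igusa} we derive two linear
relations among the orders of a unit along the boundary of $X_n$. They amount to an
eigenvalue problem in finite symplectic geometry, which we solve in
Section~\ref{sec:spectrum}. Section~\ref{sec:theta} realizes all solutions by theta
constants. In Section~\ref{sec:trop} we build the fans and prove the main theorem,
taking levels $2$ and $3$ as known. Section~\ref{sec:curves} returns to the
Burkhardt quartic and settles \cite[Conjecture 5.4]{RSS}. Until that last section
the ground field is $\C$, and we write $e(z)=\exp(2\pi i z)$.

\section{Igusa Compactifications and Their Boundaries}
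\label{sec:igusa}

Let $\HH_2$ be the Siegel upper half space. Let $V=\Z^4$ be the period lattice,
where $(a',a'')\in\Z^2\times\Z^2$ stands for $\tau a'+a''$, with its symplectic
form $\ip{\cdot}{\cdot}$. The group $\Gamma=\mathrm{Sp}_4(\Z)$ acts on both, and
$\Gamma(n)$ is its principal congruence subgroup. By a \emph{plane} in $V$ or
$V/nV$ we mean a free summand $W$ of rank $2$ on which the form is unimodular. The
$\Gamma$-translates of the diagonal $\{\tau_{12}=0\}$ are pairwise disjoint, and
they correspond to the pairs $\{W,W^\perp\}$ of planes in $V$. If $\HH_2^\circ$
denotes their complement, then $\M_2(n)=\Gamma(n)\backslash\HH_2^\circ$.

We shall use the following classical description of $X_n$. See
\cite{Igu1,Nam,Yam} and the survey \cite{HS}.

\begin{enumerate}
\item[(I1)] The threefold $X_n$ is smooth and projective, and
$X_n\setminus\M_2(n)$ is a simple normal crossing divisor. It has a component $D_x$
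for each primitive $\pm x\in V/nV$, and a component $H_W$ for each pair
$\{W,W^\perp\}$ of planes in $V/nV$. The maximal sets of components with a common
point are $\{D_x,D_y,D_{x+y}\}$, where $x,y$ is a basis of a Lagrangian summand,
and $\{D_x,D_y,H_W\}$, where $x\in W$ and $y\in W^\perp$.

\item[(I2)] Let $n\geq3$ and $x_0=(0,0,0,1)$. Near $D_{x_0}$, and away from the
other $D_y$, the functions $\tau_{11}$, $\tau_{12}$, $e(\tau_{22}/n)$ are local
coordinates. The fiber of $D_{x_0}$ over $\tau_{11}$ is the elliptic curve
$\C/n(\Z+\tau_{11}\Z)$ with coordinate $\tau_{12}$. The $n^2$ divisors $H_W$ with
$x_0\in W$ cut it transversally in its $n$-torsion points. Any other point $P$ of
the fiber represents this elliptic curve with $0$ glued to $nP$.

\item[(I3)] The variety $X_n$ is the normalization of $\overline\M_2$ in
$\M_2(n)$. For $n\geq3$, a nonseparating node with smoothing parameter $t$
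corresponds to a divisor $D_x$ with local equation $t^{1/n}$, and a separating
node to a divisor $H_W$ with local equation $t$. For $m\mid n$ the Galois cover
$X_n\to X_m$ is given, in local coordinates adapted to the boundary, by raising the
equation of each $D_x$ to the power $n/m$. If $m=2<n$, the equation of $H_W$ is
squared as well.
\end{enumerate}

Put $\Lambda_n=\mathcal{O}(\M_2(n))^*/\C^*$. To a unit $u$ we attach two functions:
\[
G_u(x)=\tfrac1n\ord_{D_x}(u),\qquad
F_u(W)=\text{the order of $u$ on $\HH_2$ along the translate $\{W,W^\perp\}$}.
\]
As functions on primitive vectors and planes in $V$, they do not change when $n$ is
replaced by a multiple. They determine $u$ up to a constant, because $X_n$ is
projective.

\begin{lemma}\label{lem:relations}
For any unit $u$ on $\M_2(n)$, the following hold.
\begin{enumerate}
\item[\rm(a)] $F_u(W)$ is $12$ times the mean of $G_u(x)$ over the primitive $x\in W$.
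\item[\rm(b)] $G_u(x)$ is half the mean of $F_u(W)$ over the $n^2$ planes $W\ni x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $n\geq3$. By symmetry, $W$ is the first coordinate plane in (a), and
$x=x_0$ in (b).

For (a), write $u=\tau_{12}^{k}f(\tau_{11},\tau_{22})+\cdots$ with $k=F_u(W)$. An
element of $\mathrm{SL}(W)$ that is trivial modulo $n$ sends $\tau_{12}$ to
$\tau_{12}/(c\tau_{11}+d)$, and it fixes $\tau_{22}$ up to $O(\tau_{12}^2)$. So, for
fixed $\tau_{22}$, the function $f$ is a modular form of weight $k$ and level $n$.
It has no zeros or poles in the upper half plane. Since $H_W$ and $D_x$ cross
normally, its order at the cusp $x\in W$ is $nG_u(x)$. The valence formula says
that these orders have mean $nk/12$.

For (b), write $u=\phi(\tau_{11},\tau_{12})\,e(g\tau_{22})+\cdots$ with $g=G_u(x_0)$.
Invariance under $\Gamma(n)$ gives
\[
\phi(\tau,z+n)=\phi(\tau,z),\qquad
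\phi(\tau,z+n\tau)=e\bigl(-g(2nz+n^2\tau)\bigr)\,\phi(\tau,z).
\]
By the argument principle, the divisor of $\phi$ on $\C/n(\Z+\tau\Z)$ has degree
$2n^2g$. By (I2), that degree is also $\sum_{W\ni x_0}F_u(W)$.
\end{proof}

\section{Points and Planes Modulo $n$}
\label{sec:spectrum}

Let $\cP_n$ be the set of \emph{points} of $V/nV$, that is, free summands of rank
$1$, and let $\cW_n$ be the set of planes. Both carry the uniform probability
measure. For a function $G$ on $\cP_n$, let $RG(W)$ be the mean of $G$ over the
points of $W$. The adjoint operator is $R^*F(x)=$ the mean of $F$ over the planes
containing $x$. We also put $\iota F(W)=F(W^\perp)$. All three operators commute
with pullback from level $m$ to level $n$ when $m\mid n$.

By Lemma~\ref{lem:relations}(b), $G_u$ is a function on $\cP_n$. The lemma then
reads $F_u=12RG_u$ and $G_u=\frac12R^*F_u$. Since $\iota F_u=F_u$, the map
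$u\mapsto G_u$ embeds $\Lambda_n$ in the vector space
\begin{equation}\label{eq:En}
E_n=\bigl\{\,G\in\Q^{\cP_n}\ :\ R^*RG=\tfrac16G,\ \ \iota RG=RG\,\bigr\}.
\end{equation}
We regard $\Lambda_n$ as a subgroup of $E_n$ from now on.

Consider first a prime level $p$. Each point is orthogonal to $p(p+1)$ other points
and non-orthogonal to $p^3$. The orthogonality graph is the collinearity graph of
the symplectic generalized quadrangle. On functions of mean zero, its adjacency
operator $N$ has the eigenvalues $p-1$ and $-p-1$. Their eigenspaces $U_p^+$ and
$U_p^-$ have dimensions $p(p+1)^2/2$ and $p(p^2+1)/2$; see \cite[\S1.2]{PT}. These
spaces are absolutely irreducible, since $\Gamma$ has three orbits on pairs of
points.

Suppose $G$ has mean zero and $NG=\lambda G$. The sum of $G$ over the points not
orthogonal to $x$ is then $-(1+\lambda)G(x)$. Hence
\[
R^*RG=\frac{1}{p+1}\Bigl(1-\frac{1+\lambda}{p^2}\Bigr)G,\qquad
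R^*\iota RG=\frac{\lambda}{p(p+1)}\,G .
\]
Both scalars equal $\frac{p-1}{p(p+1)}$ on $U_p^+$. On $U_p^-$ they are $\frac1p$ and
$-\frac1p$. Expanding $\|RG\mp\iota RG\|^2$, we find
\begin{equation}\label{eq:sign}
\iota RG=\pm RG\qquad\text{for } G\in U_p^\pm .
\end{equation}

One more space appears at level $4$. For each of the $45$ pairs $\{\alpha,\beta\}$
of distinct orthogonal points in $\cP_2$, fix lifts $\tilde\alpha,\tilde\beta\in V$
with $\ip{\tilde\alpha}{\tilde\beta}\equiv0 \bmod 4$. Define functions on $\cP_4$ by
\[
f_{\alpha\beta}(x)=
\begin{cases}(-1)^{\ip{x}{\tilde\beta}/2}&\text{if } x\equiv\alpha \bmod 2,\\
0&\text{otherwise,}\end{cases}
\qquad\qquad c_{\alpha\beta}=f_{\alpha\beta}+f_{\beta\alpha}.
\]
Let $U_4^+$ be the span of the $c_{\alpha\beta}$.

\begin{proposition}\label{prop:spectrum}
The space $E_n$ is the direct sum of those among
\[
U_2^+,\qquad U_3^+,\qquad U_4^+,\qquad U_2^-\otimes U_3^-
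\]
whose level, respectively $2,3,4,6$, divides $n$. These are irreducible
representations of $\Gamma$ of dimensions $9$, $24$, $45$, $75$. In particular,
$E_n=E_{\gcd(n,12)}$.
\end{proposition}

\begin{proof}
We first diagonalize $R^*R$ over $\C$ at level $p^k$, where $k\geq2$. Call $G$
\emph{new} if its sum over each fiber of $\cP_{p^k}\to\cP_{p^{k-1}}$ is zero. A
uniformly random plane through $x$ is spanned by $x$ and a uniformly random $w$
with $\ip xw=1$. Its $p^{k-1}(p+1)$ points are $w+cx$, with $c$ arbitrary, and
$x+cw$, with $p\mid c$. The points $w+cx$ are equidistributed among the points $y$
for which $\ip xy$ is invertible. For $c$ of valuation $j$, the points $x+cw$ are
distributed like $x+p^jw'$, with $w'$ uniform subject to $\ip x{w'}$ being
invertible. The first distribution, and the second one for $j\leq k-2$, are
invariant under adding $p^{k-1}V$. So they annihilate new functions, and for new $G$
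\[
R^*RG(x)=\frac{1}{p^{k-1}(p+1)}\ \mathop{\rm mean}_w\ \sum_{c\in\F_p}G(x+p^{k-1}cw).
\]
The fiber through $x$ consists of the points $x+p^{k-1}v$ with
$v\in(V/pV)/\langle x\rangle$. The new functions supported on it are spanned by the
characters $e(\ip v\beta/p)$, where $0\neq\beta\in x^\perp\subset V/pV$. The inner
sum of such a character is $p$ if $\ip w\beta=0$, and it is zero otherwise. The
former event has probability $0$ if $\beta\in\langle x\rangle$, and $1/p$ if not.
So the new eigenvalues are $0$ and $1/(p^{k-1}(p+1))$.

By the Chinese remainder theorem, $R$ and $\iota$ are tensor products over the
prime powers in $n$. Each eigenvalue of $R^*R$ is thus a product of local ones.
Apart from the eigenvalue $1$ on constants, the local eigenvalues are:
\[
\begin{array}{ll}
p=2: & \frac12 \text{ on } U_2^-,\quad \frac16 \text{ on } U_2^+,\quad
 \frac16\text{ on the span of the }90\text{ functions }f_{\alpha\beta},\quad \text{others}\leq\frac1{12};\\[2pt]
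p=3: & \frac13 \text{ on } U_3^-,\quad \frac16 \text{ on } U_3^+,\quad \text{others}\leq\frac1{12};\\[2pt]
p\geq5: & \frac15 \text{ on } U_5^-,\quad \text{others}\leq\frac17 .
\end{array}
\]
Hence the eigenspace for $\frac16$ is the sum of $U_2^+$, $U_3^+$,
$U_2^-\otimes U_3^-$ and the span of the $f_{\alpha\beta}$, as far as their levels
divide $n$. The operator $R$ is injective on it. By \eqref{eq:sign}, the first three
summands satisfy $\iota RG=RG$.

A plane $W\in\cW_4$ has six points. If its reduction $\overline W$ modulo $2$
contains $\alpha$, then two of them lie over $\alpha$, say $x$ and $x+2w$. Therefore
\begin{equation}\label{eq:Rf}
Rf_{\alpha\beta}(W)=
\begin{cases}\frac13(-1)^{\ip x{\tilde\beta}/2}&\text{if }\alpha\in\overline W\text{ and }\beta\in\overline W^\perp,\\
0&\text{otherwise.}\end{cases}
\end{equation}
In the first case let $y\in W^\perp$ lie over $\beta$. Expanding
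$\ip{x-\tilde\alpha}{y-\tilde\beta}\equiv0 \bmod 4$ gives
$\ip x{\tilde\beta}\equiv\ip y{\tilde\alpha} \bmod 4$. So
$\iota Rf_{\alpha\beta}=Rf_{\beta\alpha}$, and the condition $\iota RG=RG$ cuts the
last summand down to $U_4^+$.

It remains to see that $U_4^+$ is irreducible. An element $1+2Y\in\Gamma(2)$
multiplies $c_{\alpha\beta}$ by $(-1)^{\ip{Y\alpha}\beta}$. Here
$\ip{Y\cdot}{\cdot}$ runs over all symmetric bilinear forms modulo $2$, so these
$45$ characters are distinct. The group $\Gamma$ permutes them transitively.
\end{proof}

\section{Theta Constants and the Intrinsic Torus}
\label{sec:theta}

The theta constant with characteristic $a=(a',a'')\in V\otimes\Q$ is
\[
\theta[a](\tau)=\sum_{k\in\Z^2}e\bigl(\tfrac12(k+a')^T\tau(k+a')+(k+a')^Ta''\bigr).
\]
Up to a root of unity it depends only on $\pm a$ modulo $V$. The half-integral
characteristics comprise ten even ones and six odd ones. We recall the
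transformation formula from \cite[Chapter V]{Igu2}. For $\gamma\in\Gamma$ there is
$b_\gamma\in\frac12V$ such that $\theta[\gamma a+b_\gamma](\gamma\tau)$ equals
$\theta[a](\tau)$ times a root of unity and an automorphy factor independent of
$a$. This affine action preserves parity, and $b_\gamma\in V$ for
$\gamma\in\Gamma(2)$. A monomial of total degree $0$ in nonzero theta constants is
invariant under some $\Gamma(n)$.

Call $a$ \emph{admissible} if it is even, or if $a=\delta+t$ with $\delta$ odd and
$t$ of order exactly $3$ or $4$ modulo $V$. Up to sign there are $10+240+120=370$
admissible characteristics. A \emph{theta monomial} is a Laurent monomial of total
degree $0$ in the admissible theta constants. The following classical observation
(compare \cite{Gra}) shows that theta monomials are units.

\begin{lemma}\label{lem:nonvanishing}
An admissible theta constant has no zero on $\HH_2^\circ$.
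\end{lemma}

\begin{proof}
Let $C$ be the curve with period matrix $\tau$, and let $P$ be the Weierstrass
point that corresponds to an odd characteristic $\delta$. By Riemann's theorem,
$\theta[\delta+t](\tau)=0$ if and only if $t=[Q-P]$ for some $Q\in C$. Every divisor
in $|3P|$ contains $P$, so $t$ cannot have order $3$. Every divisor in $|4P|=|2K_C|$
is a sum of two fibers of the hyperelliptic map. So $4t=0$ forces $Q$ to be a
Weierstrass point, and then $\delta+t$ is an odd half-integral characteristic.
\end{proof}

The series shows that the order of $\theta[a]$ in $e(\tau_{22})$ is
$\frac12(a_2'+j)^2$ for some integer $j$. Transporting this to an arbitrary
primitive $x$, we get for any theta monomial $u=\prod\theta[a]^{k_a}$ that
\begin{equation}\label{eq:orders}
G_u(x)=\tfrac12\sum_a k_a\bigl(\ip ax+\epsilon_x+j_{a,x}\bigr)^2 .
\end{equation}
Here $j_{a,x}\in\Z$, and $\epsilon_x\in\frac12\Z$ does not depend on $a$. If $m$ is
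even and all the characteristics lie in $\frac1mV$, then $\Gamma(m)$ multiplies $u$
by constants, so $G_u\in E_m$.

The next lemma supplies the units that we need in Section~\ref{sec:trop}. Each
congruence includes the assertion that its left side is an integer.

\begin{lemma}\label{lem:quadratic}
Let $\mu,\nu\in V$ and $q(x)=\ip\mu x\ip\nu x$. In each of the following cases
there is a function $G$, with $12RG$ integer-valued, that has the stated properties.
\begin{enumerate}
\item[\rm(a)] If $\mu,\nu$ are independent modulo $2$: $\ G\in E_4$ and $16G\equiv q \bmod 4$.
\item[\rm(b)] If $\mu,\nu$ are independent modulo $2$: $\ G\in E_6$ and $12G\equiv q \bmod 2$.
\item[\rm(c)] If $\ip\mu\nu$ is even: $\ G\in E_2$ and $4G\equiv q \bmod 2$.
\item[\rm(d)] If $\mu,\nu$ are independent modulo $3$: $\ G\in E_3$ and $9G\equiv q \bmod 3$.
\end{enumerate}
In {\rm(a)--(c)} we can take $G=G_u$ for a theta monomial $u$.
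\end{lemma}

\begin{proof}
For (a), take $u=\theta[0]\,\theta[\frac{\mu+\nu}4]\big/\bigl(\theta[\frac\mu4]\,\theta[\frac\nu4]\bigr)$.
All four characteristics are admissible. In \eqref{eq:orders}, a characteristic $a$
contributes $(4\ip ax+4\epsilon_x)^2$ modulo $8$ to $32G_u(x)$. The second
difference of this square is $2q(x)$, so $32G_u\equiv2q \bmod 8$.

For (b) and (c), let $a$ be half-integral and consider
\[
u=\theta[a]\,\theta[a+\tfrac{\mu+\nu}2]\big/\bigl(\theta[a+\tfrac\mu2]\,\theta[a+\tfrac\nu2]\bigr),
\]
where each odd characteristic $\delta$ that occurs is replaced by $\delta+t$, with
$t$ of order $3$. A half-integral characteristic $b$, whether shifted by $t$ or not,
contributes $(3k+2s)^2\equiv k^2 \bmod 4$ to $72G_u(x)$. Here
$k=2\ip bx+2\epsilon_x$ and $s$ are integers. Hence $72G_u\equiv2q \bmod 4$, and
$u^3$ proves (b).

In case (c), some element of $\Gamma$ moves $\mu,\nu$ modulo $2$ into the Lagrangian
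$\{a'=0\}$, where all half-integral characteristics are even. So $a$ can be chosen
to make all four characteristics even. Then $G_u\in E_2$ and $8G_u$ is
integer-valued, and the same congruence proves (c).

For (d), let $\mathbf 1_y$ be the indicator function of $y\in\cP_3$, and put
$g_y=(N+4)\mathbf 1_y$. Since $N+4$ annihilates $U_3^-$, any difference of two such
functions lies in $U_3^+=E_3$. We have $g_y(x)\equiv1-\ip yx^2 \bmod 3$, so the sum
of $g_y$ over the four points of any plane is $1$ modulo $3$. Thus
$G=\frac19(g_{\mu-\nu}-g_{\mu+\nu})$ has the required properties.
\end{proof}

We can now identify the intrinsic torus $T_n$ of $\M_2(n)$. We use Mennicke's
theorem \cite{Men} that $\Gamma(n)$ is generated by the $n$-th powers of the
transvections along primitive vectors.

\begin{theorem}\label{thm:units}
For every $n\geq2$, the character lattice of $T_n$ is
\[
\Lambda_n=\{\,G\in E_n\ :\ nG\text{ and }12RG\text{ are integer-valued}\,\}.
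\]
Its rank is $0,9,24,54,108,153$ for $\gcd(n,12)=1,2,3,4,6,12$ respectively. Every
unit has a nonzero power that is a constant multiple of a theta monomial.
\end{theorem}

\begin{proof}
Let $U\subset E_{12}$ be the $\Q$-span of the $G_u$ for theta monomials $u$. It is a
subrepresentation, and we claim that $U=E_{12}$. The four constituents in
Proposition~\ref{prop:spectrum} are irreducible and pairwise non-isomorphic, so it
suffices to show that $U$ has a nonzero projection to each.

The ratio of two different even theta constants gives a nonzero element of
$E_2=U_2^+$. The element of $E_4$ in Lemma~\ref{lem:quadratic}(a) is not a function
of $x$ modulo $2$, so it has a nonzero component in $U_4^+$.

For the other two constituents, let $\delta$ be odd and $t$ of order $3$. On the
diagonal, $\theta[a]$ is a product of two genus $1$ theta constants. Its
$\tau_{12}$-derivative there is a constant times the product of the derivatives of
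the two theta functions. A genus $1$ theta constant vanishes identically only for
the odd half-integral characteristic, and the derivative does so only for the three
even ones. Now $\delta$ is even on one of the two coordinate planes and odd on the
other. So $\theta[\delta+t]$ vanishes along the diagonal if and only if $t$ lies in
the plane where $\delta$ is even, and then it vanishes to order $1$.

By the transformation formula, the order of $\theta[\delta+t]$ along any
$\{W,W^\perp\}$ is therefore
\[
F_{\delta,t}(W)=\tfrac12\bigl(\chi_t(W)+\chi_t(W^\perp)\bigr)
+\tfrac12\,s_\delta(W)\bigl(\chi_t(W)-\chi_t(W^\perp)\bigr).
\]
Here $\chi_t(W)$ is $1$ if $3t\in W$ modulo $3$, and $0$ otherwise. The sign
$s_\delta(W)$ depends on $W$ modulo $2$, and it satisfies $\iota s_\delta=-s_\delta$
and $\sum_\delta s_\delta=0$.

For suitable $t,t'$, the sum $\sum_\delta(F_{\delta,t}-F_{\delta,t'})$ is a nonzero
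function of $W$ modulo $3$. It gives a nonzero element of $U\cap E_3$. For suitable
$\delta,\delta'$, the difference $F_{\delta,t}-F_{\delta',t}$ is a nonzero product of
a function of mean zero on $\cW_2$ and one on $\cW_3$. The corresponding
$G=\frac12R^*F$ is a product of the same kind, so it lies in $U_2^-\otimes U_3^-$.
This proves the claim.

Clearly $\Lambda_n$ is contained in the displayed lattice. Conversely, let $G$ lie
in that lattice. By the claim, $kG=G_v$ for some $k\geq1$ and some theta monomial
$v$. The divisor of $v$ on the contractible space $\HH_2$ is divisible by $k$, so
$v=u^k$ for a meromorphic function $u$. Since $G$ is $\Gamma(n)$-invariant,
$\Gamma(n)$ multiplies $v$ by constants, and hence it acts on $u$ through a
character.

As $\tau_{22}\to i\infty$, the function $u/e(G(x_0)\tau_{22})$ has a nonzero limit. So
the character takes the value $e(nG(x_0))=1$ on $\tau_{22}\mapsto\tau_{22}+n$. The same
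holds for every primitive $x$. By Mennicke's theorem the character is trivial.
Thus $u$ descends to $\M_2(n)$. It is meromorphic on $X_n$ because $u^k$ is, so it
is a unit with $G_u=G$. The ranks come from Proposition~\ref{prop:spectrum}.
\end{proof}

\begin{corollary}\label{cor:betti}
Let $\Delta$ be a subgroup of finite index in the genus $2$ mapping class group
that contains the Torelli group. Then $H^1(\Delta;\Q)=(E_{12})^\Delta$. This has
dimension at most $153$, and for the level $n$ subgroup it is $E_n$.
\end{corollary}

\begin{proof}
By the congruence subgroup property \cite{Men}, $\Delta$ contains the level $n$
subgroup for some multiple $n$ of $12$. By transfer, it suffices to prove
$H^1(\M_2(n);\Q)=E_n$ equivariantly for such $n$. The group $\pi_1(X_n)$ is a quotient
of $\Gamma(n)$ in which Mennicke's generators, being loops around the $D_x$, are
trivial. So $X_n$ is simply connected and $\operatorname{Pic}(X_n)$ injects into
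$H^2(X_n;\Z)$. The Gysin sequence now identifies $H^1(\M_2(n);\Q)$ with the space of
boundary divisors that are zero in $\operatorname{Pic}(X_n)\otimes\Q$. That space is
$\Lambda_n\otimes\Q=E_n$.
\end{proof}

The braid group on five strands maps to the genus $2$ mapping class group with
infinite cyclic kernel, and its image is the stabilizer of a Weierstrass point.
Each of its congruence subgroups maps onto a group $\Delta$ as above, so it has
first Betti number at most $154$. This disproves the five-strand case of the
conjecture in \cite[\S1]{KM} that these Betti numbers are unbounded.

\section{Tropicalizing at Every Level}
\label{sec:trop}

Throughout this section $d=\gcd(n,12)$. The cocharacter space of $T_n$ is
$\mathrm{Hom}(E_d,\R)$. The order of vanishing along $D_x$ or $H_W$ is a positive
multiple of the functional
\[
v_x\colon G\mapsto G(x)\qquad\text{or}\qquad v_W\colon G\mapsto12RG(W).
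\]
These depend only on the \emph{label} of the divisor, by which we mean the point
$x\in\cP_d$ or the pair $\{W,W^\perp\}$ modulo $d$. For $z\in X_n$, let $\sigma_z$ be
the cone spanned by the functionals of the boundary divisors through $z$. Let
$\Sigma_n$ be the set of these cones. This is the geometric tropicalization of
\cite[\S2]{HKT}. In general such a set of cones need not be a fan.

We take the following results as known.

\begin{enumerate}
\item[(K1)] For $n=2$ and $n=3$, the set $\Sigma_n$ is a simplicial fan whose $25$,
respectively $85$, rays correspond bijectively to the boundary divisors. The variety
$X_n$ is the closure of $\M_2(n)$ in $\PP(\Sigma_n)$, and the structure map is smooth
and surjective. See \cite[Theorem 5.5]{Tev} and \cite[Corollary 2.7]{RSS} for $n=2$.
See \cite[Proposition 4.5 and Theorem 4.7]{RSS} for $n=3$, where
$\Sigma_3=\trop(\cB)$.

\item[(K2)] The space $\M_2(3)^-$ of curves with a level $3$ structure and a
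Weierstrass point is the complement in $\PP^3$ of the reflection arrangement
$\mathrm{G}_{32}$. Its closure $Y$ in the toric variety of the Bergman fan is smooth
and projective. The forgetful map to $\M_2(3)$ is monomial, and it sends each cone of
the Bergman fan isomorphically onto a cone of $\Sigma_3$. See
\cite[Proposition 4.2, diagram (4.2), and the proof of Theorem 4.3]{RSS}.
\end{enumerate}

\begin{theorem}\label{thm:fan}
If $d>1$, then $\Sigma_n$ is a three-dimensional simplicial fan that depends only on
$d$. Its face numbers are those in Table~\ref{tab:census}.
\end{theorem}

\begin{proof}
Restricting functionals to $E_2$ or $E_3$ and using (K1), we see that the generators
of each $\sigma_z$ are linearly independent. The set $\Sigma_n$ is closed under
taking faces. So it suffices to show that a point
\[
\xi=\sum_i s_iv_{x_i}+s\,v_W
\]
in the relative interior of $\sigma_z$ determines the labels of the divisors through
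$z$. (The last term may be absent.) For $d=2,3$ this is (K1).

\smallskip
\emph{The case $d=4$.} The restriction of $\xi$ to $E_2$ determines the labels modulo
$2$, which are distinct, and their coefficients. Let $\alpha$ be the reduction of
$x_i$. Replacing $x_i$ by $x_i+2v$ multiplies $c_{\alpha\beta}(x_i)$ by
$(-1)^{\ip v\beta}$. So $x_i$ is determined by the values $c_{\alpha\beta}(x_i)$, as
$\beta$ runs over any set that spans $\alpha^\perp$. We choose this set so that all
other generators of $\sigma_z$ vanish on $c_{\alpha\beta}$.

If $v_W$ is absent, choose a Lagrangian $L$ in $V/2V$ containing the reductions of all
the $x_j$, and take the four vectors $\beta\in\alpha^\perp\setminus L$. If $v_W$ is
present, say with $\alpha\in\overline W$, take the three vectors $\beta=\alpha+w$ with
$0\neq w\in\overline W^\perp$. They lie in neither $\overline W$ nor
$\overline W^\perp$, so $v_W(c_{\alpha\beta})=0$ by \eqref{eq:Rf}. In both cases
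$\xi(c_{\alpha\beta})=s_ic_{\alpha\beta}(x_i)$, and so $\xi$ determines $x_i$.

After subtracting the $s_iv_{x_i}$, we know $v_W$. The lifts of $\overline W$ to
$\cW_4$ are the planes $\{w+2\varphi(w):w\in W\}$, with
$\varphi\in\mathrm{Hom}(\overline W,\overline W^\perp)$. For $\alpha\in\overline W$ and
$\beta\in\overline W^\perp$, passing to this plane multiplies the nonzero number
$v_W(c_{\alpha\beta})$ by $(-1)^{\ip{\varphi(\alpha)}\beta}$. So $v_W$ determines
$\{W,W^\perp\}$.

\smallskip
\emph{The cases $d=6,12$.} By the previous cases, $\xi$ determines the labels modulo
$d/3$ and the labels modulo $3$, with their coefficients. We must find how the two
lists are matched. Let $\rho_p(x)$ and $\rho_p(W)$ be the functionals $G\mapsto G(x)$
and $G\mapsto RG(W)$ on $U_p^-$. The restriction of $\xi$ to $U_2^-\otimes U_3^-$ is
\begin{equation}\label{eq:tensor}
\sum_i s_i\,\rho_2(x_i)\otimes\rho_3(x_i)+12s\,\rho_2(W)\otimes\rho_3(W).
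\end{equation}
Scale the invariant inner product so that each $\rho_p(x)$ has norm $1$. The inner
product of $\rho_p(x)$ and $\rho_p(y)$ is an element of $U_p^-$ as a function of $y$.
Hence, for $x\ne y$, it equals $-1/p$ if $x\perp y$, and $1/p^2$ otherwise. It follows
that $\rho_p$ is injective on points, and that $\rho_p(W)$ has squared norm $1/p$.
Also $\rho_p(W^\perp)=-\rho_p(W)$ by \eqref{eq:sign}. For the two kinds of maximal
cones in (I1), the Gram matrices of the $\rho_3$-vectors are
\[
\frac13\begin{pmatrix}3&-1&-1\\-1&3&-1\\-1&-1&3\end{pmatrix}
\qquad\text{and}\qquad
\frac13\begin{pmatrix}3&-1&1\\-1&3&-1\\1&-1&1\end{pmatrix}.
\]
Both are invertible, so the second factors in \eqref{eq:tensor} are linearly
independent. Therefore $\xi$ determines the point modulo $2$ that goes with each
point modulo $3$, and the plane modulo $2$ that goes with a chosen plane modulo $3$.
Since the labels modulo $d/3$ remain distinct modulo $2$, this gives the matching.

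\smallskip
Finally we count sets of labels. Let $M=|\cP_d|$, and let $h$ be the number of points
in a plane. Each point lies in $d^2$ planes, and it spans a Lagrangian summand with
$dh$ points. Each such pair $x,y$ is completed to a triple by the $\phi(d)$ points
$x+cy$ with $c\in(\Z/d)^*$. The face numbers are therefore
\[
M+\frac{Md^2}{2h},\qquad \frac{Mdh}2+Md^2,\qquad \frac{Mdh\,\phi(d)}6+\frac{Md^2h}2 .
\]
For $d=2,3,4,6,12$ we have $(M,h)=(15,3),(40,4),(120,6),(600,12),(4800,24)$.
\end{proof}

A unit that is nonnegative on $\sigma_z$ is regular at $z$. So $\M_2(n)\to T_n$ extends
to a morphism $X_n\to\PP(\Sigma_n)$, which sends $z$ to the orbit of $\sigma_z$. We
call the level $n$ \emph{good} if $d>1$ and
\begin{enumerate}
\item[(i)] the morphism $X_n\to\PP(\Sigma_n)$ is a closed embedding, and
\item[(ii)] at each $z\in X_n$, each boundary divisor through $z$ has a local equation
that lies in $\Lambda_n$.
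\end{enumerate}
Condition (ii) says that the cones are unimodular and that $X_n$ is transversal to
the torus orbits. It therefore makes the structure map smooth. That map is also
surjective, since every orbit meets $X_n$.

Conversely, suppose $X_n$ is the closure of $\M_2(n)$ in some toric variety, with
smooth and surjective structure map. Then the toric variety is smooth because $X_n$
is. The toric equations of its boundary restrict to part of a coordinate system on
$X_n$, so (ii) holds. In particular, levels $2$ and $3$ are good by (K1).

\begin{proposition}\label{prop:six}
Level $6$ is good.
\end{proposition}

\begin{proof}
By (I3), the local equations provided by (ii) at level $3$ have order $2$ along $D_x$
and order $1$ along $H_W$. Those from level $2$ have orders $3$ and $2$. Taking
quotients gives (ii) at level $6$. These local equations, together with functions
pulled back from $X_3$, generate the maximal ideal at any $z\in X_6$. The map
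$X_6\to X_3\subset\PP(\Sigma_3)$ factors through $\PP(\Sigma_6)$. So the proper morphism
$X_6\to\PP(\Sigma_6)$ is injective on tangent spaces, and it remains to prove that it
is injective on points.

The cover $X_6\to X_3$ has Galois group $\mathrm{Sp}_4(\F_2)=\fS_6$, which permutes the
Weierstrass points. Let $S_j$ be the stabilizer of the $j$-th one, so that
$\M_2(6)/S_j=\M_2(3)^-$. We claim that $X_6/S_j=Y$. By (K2) there is a morphism
$Y\to X_3$, induced by a toric morphism that preserves the codimension of orbits. A
curve in $Y$ that is contracted to a point would thus meet only orbits of one
codimension. It would then lie in a single orbit, which is impossible for a complete
curve. So $Y\to X_3$ is finite. Both $Y$ and $X_6/S_j$ are now the normalization of
$X_3$ in $\M_2(3)^-$, which proves the claim.

The quotient map $X_6\to Y$ factors through $\PP(\Sigma_6)$. Indeed, a character that
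is regular on a toric chart around the image of $z$ pulls back to a unit that is
regular at $z$, hence nonnegative on $\sigma_z$.

Suppose $z,z'\in X_6$ have the same image in $\PP(\Sigma_6)$. Then $z'=gz$ for some
$g\in\fS_6$, and $gz\in S_jz$ for all $j$. Let $I$ be the stabilizer of $z$. We get
$g\in S_jI$ for all $j$, so $g$ preserves each orbit of $I$ on $\{1,\dots,6\}$. By (I3),
$I$ is generated by the inertia groups of the divisors $D_x$ through $z$. These are
generated by transvections modulo $2$, which are transpositions. A group generated by
transpositions contains every permutation that preserves its orbits. Hence $g\in I$
and $z'=z$.
\end{proof}

The remaining levels are reached by extracting roots of units.

\begin{proposition}\label{prop:kummer}
Let $(m,n)$ be $(2,4)$ or $(6,12)$, or let $n\in\{8,9,16,18,24,36,48,72,144\}$ and
$m=\gcd(n,12)$. If $m$ is good, then so is $n$.
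\end{proposition}

\begin{proof}
Put $r=n/m$. The Galois group $\Delta=\pm\Gamma(m)/\pm\Gamma(n)$ of the \'etale cover
$\M_2(n)\to\M_2(m)$ has order $2^9$ if $m=2$, and order $r^{10}$ otherwise. Let
$\Lambda'=\Lambda_n\cap E_m$. By Theorem~\ref{thm:units}, the map $G\mapsto mG \bmod\Z$
identifies $\Lambda'/\Lambda_m$ with a group of $\Q/\Z$-valued functions on primitive
vectors. We first show that
\begin{equation}\label{eq:index}
[\Lambda':\Lambda_m]\geq|\Delta| .
\end{equation}

Write $r=r_2r_3$, with $r_p$ a power of $p$. The products $q=\ip\mu\cdot\ip\nu\cdot$,
with $\mu,\nu$ independent modulo $p$, generate all quadratic forms modulo $r_p$. These
forms define $r_p^{10}$ distinct functions on primitive vectors. By
Theorem~\ref{thm:units}, the following elements from Lemma~\ref{lem:quadratic} lie in
$\Lambda'$.
\begin{itemize}
\item If $r_3=3$, take $G$ from (d). Its class is $\frac m3\cdot\frac q3$, and $\frac m3$
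is prime to $3$.
\item If $r_2>1$ and $4\mid m$, take $4G/r_2$ with $G$ from (a). Its class is
$\frac m4\cdot\frac q{r_2}$, and $\frac m4$ is odd.
\item If $(m,n)=(6,12)$, take $G$ from (b). Its class is $\frac q2$.
\end{itemize}
This proves \eqref{eq:index} for $m>2$. For $m=2$ we use (c). It gives the classes
$q/2$ for the nine independent forms $x_1^2,\dots,x_4^2$, $x_1x_2$, $x_1x_4$, $x_2x_3$,
$x_3x_4$ and $(x_1+x_2)(x_3+x_4)$.

The group $\Delta$ acts on each unit in $\Lambda'$ through a character, and this embeds
$\Lambda'/\Lambda_m$ in $\mathrm{Hom}(\Delta,\C^*)$. By \eqref{eq:index}, equality holds
there and $\Delta$ acts faithfully on these units. So they generate the function field
of $\M_2(n)$ over that of $\M_2(m)$. Let $T'$ be the torus with character lattice
$\Lambda'$. The preimage $Z$ of $\M_2(m)$ under the isogeny $T'\to T_m$ is an \'etale
cover of degree $|\Delta|$. Hence $\M_2(n)\to Z$ is an isomorphism.

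Let $\PP'$ be the toric variety with torus $T'$ and fan $\Sigma_m$. It is finite over
$\PP(\Sigma_m)$. Put $\overline Z=X_m\times_{\PP(\Sigma_m)}\PP'$, a closed subscheme of
$\PP'$. The structure map $T'\times\overline Z\to\PP'$ is the composition of an \'etale
cover and the base change of $T_m\times X_m\to\PP(\Sigma_m)$. It is therefore smooth
and surjective. So $\overline Z$ is normal, it contains $Z$ as a dense subset, and it
is finite over $X_m$. By (I3), $\overline Z=X_n$.

As noted above, this gives (ii). The closed embedding $X_n\to\PP'$ factors through
$\PP(\Sigma_n)$, which gives (i).
\end{proof}

We have arrived at the main result.

\begin{theorem}\label{thm:main}
For $n\geq2$ the following are equivalent.
\begin{enumerate}
\item[\rm(a)] The level $n$ divides $144$.
\item[\rm(b)] The moduli space $\M_2(n)$ is very affine.
\item[\rm(c)] The Igusa compactification $X_n$ is a tropical compactification of $\M_2(n)$.
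\end{enumerate}
When they hold, $X_n$ is the closure of $\M_2(n)\subset T_n$ in the smooth toric variety
$\PP(\Sigma_n)$, and this compactification is sch\"on.
\end{theorem}

\begin{proof}
Levels $2$, $3$, $6$ are good by (K1) and Proposition~\ref{prop:six}.
Proposition~\ref{prop:kummer} then shows that $4$ and $12$ are good, and after that the
nine remaining divisors of $144$. So (a) implies (c) and the last sentence. By
definition, (c) implies (b).

Assume (b), and let $d=\gcd(n,12)$. Since $\Lambda_n\subset E_d$, the group $\Gamma(d)$
acts on each unit through a character. So its commutators fix every unit. The units
separate points, and hence these commutators lie in $\pm\Gamma(n)$. In
$\mathrm{SL}(W)\subset\Gamma$, for any plane $W$, we have
\[
\left[\begin{pmatrix}1&d\\0&1\end{pmatrix},\begin{pmatrix}1&0\\d&1\end{pmatrix}\right]
=\begin{pmatrix}1+d^2+d^4&-d^3\\d^3&1-d^2\end{pmatrix}.
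\]
This element is the identity on $W^\perp$, so it lies in $\Gamma(n)$. Thus $n$ divides
$d^2$, which divides $144$.
\end{proof}

\section{Tropical Curves from the Burkhardt Quartic}
\label{sec:curves}

We now work over a complete nonarchimedean field $K$ that contains a primitive cube
root of unity $\omega$. A genus $2$ curve over $K$ has a \emph{tropical curve} in
$\M_2^{\rm tr}$. This is the weighted dual graph of its stable reduction, in which the
length of an edge is the valuation of the smoothing parameter \cite{ACP}. It can be
computed from the branch points \cite{RSS,CM} or from Igusa invariants \cite{Hel},
subject to conditions on the residue characteristic.

The embedding $\M_2(3)\subset\cB\subset\PP^{39}$ of \cite[\S3]{RSS} has one coordinate
$m_L$ for each of the $40$ Lagrangians $L\subset\F_3^4$. Each $m_L$ is a product of four
roots of $\mathrm G_{32}$. The modular interpretation of $\cB$ is defined over
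$\Q(\omega)$; see \cite{BN}. Put
\[
w(C)=(\val m_L(C))_L\ \in\ \R^{40}/\R(1,\dots,1).
\]
Conjecture 5.4 of \cite{RSS} asks for a morphism of stacky fans
$\trop(\cB)\to\M_2^{\rm tr}$ that sends $w(C)$ to the tropical curve of $C$. The factors
by which it stretches lengths were left open there.

By \cite[Theorem 4.3, Lemma 4.6, Theorem 4.7]{RSS}, the vectors of orders of the $m_L$
along the boundary of $X_3$ are the primitive generators of the rays of $\trop(\cB)$.
A divisor $D$ gives the indicator vector $a_x$ of the $4$ Lagrangians through a point
$x$. A divisor $H$ gives the indicator vector $b_W$ of the $16$ Lagrangians that meet a
plane $W$ nontrivially. Define $\pi\colon\trop(\cB)\to\M_2^{\rm tr}$ on the two kinds of
maximal cones by
\[
\begin{array}{rcl}
s_1a_{x}+s_2a_{y}+s_3a_{x+y}&\mapsto&\text{the theta graph with lengths }3s_1,3s_2,3s_3,\\[2pt]
s_1a_{x}+s_2a_{y}+s\,b_W&\mapsto&\text{the dumbbell with loops }3s_1,3s_2\text{ and bridge }s .
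\end{array}
\]
Edges of length zero are contracted. The two rules agree on common faces, so $\pi$ is a
morphism of stacky fans. It matches the cone types as predicted in \cite[Table 3]{RSS}.

\begin{theorem}\label{thm:conj}
\begin{enumerate}
\item[\rm(a)] Suppose the residue characteristic of $K$ is not $3$. For every
$C\in\M_2(3)(K)$, the vector $w(C)$ lies in $\trop(\cB)$, and $\pi(w(C))$ is the tropical
curve of $C$.

Explicitly, sort the valuations as $w_1\geq w_2\geq\dots\geq w_{40}$. The bridge has
length $w_{11}-w_{40}$, and there is no bridge if this is zero. The lengths of the other
edges are the nonzero numbers among
\[
3(w_2-w_{11}),\qquad 3(w_5-w_{11}),\qquad 3(w_8-w_{11}).
\]
\item[\rm(b)] Suppose $K$ is algebraically closed with residue characteristic $3$. Then
there are $C,C'\in\M_2(3)(K)$ with $w(C)=w(C')$ whose tropical curves have different
combinatorial types. So no map at all recovers the tropical curve from $w(C)$.
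\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\mathcal O=\Z[\omega,\frac13]$. The stack $\mathfrak M$ of genus $2$ curves with
symplectic level $3$ structure is smooth over $\mathcal O$, with geometrically
irreducible fibers \cite[\S5]{DM}. We claim that the ratios $m_L/m_{L'}$ are units on
$\mathfrak M$. This also gives their meaning in positive characteristic.

Let $\ord_{\mathfrak p}$ be the order along the fiber over a prime $\mathfrak p$. It is
invariant under $\mathrm{Sp}_4(\F_3)$. That group permutes the $m_L$ transitively up to
roots of unity, because $\mathrm G_{32}$ permutes its roots up to roots of unity. Hence
$g\mapsto\ord_{\mathfrak p}(m_{gL}/m_L)$ is a homomorphism from a finite group to $\Z$,
and so it is zero. The ratios thus have no zeros or poles on $\mathfrak M$, as claimed.

We may assume that $K$ is algebraically closed, with valuation ring $K^\circ$. Let $S$ be
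the strict henselization of the stack of stable genus $2$ curves over $\mathcal O$ at the
stable reduction of $C$. The stable model gives a local homomorphism $S\to K^\circ$. The
smoothing parameters $t_1,\dots,t_k\in S$ of the nodes define a relative normal crossing
divisor over $\mathcal O$, and the edge lengths are the $\val(t_i)$. Put $z_i=t_i^{1/3}$
for a nonseparating node and $z_i=t_i$ for a separating node. Then $S'=S[z_1,\dots,z_k]$
is a strictly henselian regular local ring, and $S\to K^\circ$ extends to $S'$.

Over $S'[1/z_1\cdots z_k]$, the $3$-torsion of the Jacobian is a finite \'etale group
scheme. The generic point of each divisor $z_i=0$ has characteristic $0$. By the
Picard--Lefschetz formula, the monodromy around $t_i=0$ is a transvection for a
nonseparating node and is trivial for a separating one. So the group scheme is
unramified along each $z_i=0$, and by purity it is constant. The level structure of $C$
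therefore extends to a morphism $\operatorname{Spec}S'[1/z_1\cdots z_k]\to\mathfrak M$.

Since $S'$ is factorial, each $m_L/m_{L'}$ pulls back to a unit of $S'$ times a monomial
in the $z_i$. The locus $z_1=\dots=z_k=0$ is flat over $\mathcal O$, so it has a point of
characteristic $0$. By (I3), at that point the $z_i$ are local equations of $k$ boundary
divisors of $X_3$ that meet. These are of type $D$ for the nonseparating nodes and of
type $H$ for the separating one. The exponents of the monomial are the orders of
$m_L/m_{L'}$ along these divisors. If $v_1,\dots,v_k$ are the corresponding vectors $a_x$
or $b_W$, then they span a cone of $\trop(\cB)$, and
\[
w(C)=\val(z_1)\,v_1+\dots+\val(z_k)\,v_k .
\]
The type of a stable genus $2$ curve is determined by its numbers of nonseparating and
separating nodes. So $\pi(w(C))$ is the tropical curve of $C$.

For the explicit formula, we list the coordinates of a point in each kind of maximal
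cone. In the first kind they are $s_1+s_2+s_3$ once, each $s_i$ three times, and $0$
thirty times. In the second kind they are $s+s_1+s_2$ once, each $s+s_i$ three times,
$s$ nine times, and $0$ twenty-four times. Sorting these lists gives the formula.

\smallskip
(b) Since $K$ contains $\omega$, it has characteristic $0$. Let $\mathcal E$ be an
elliptic curve over $K$ with good supersingular reduction, such as $y^2=x^3-x$. By (I2)
it occurs as a fiber of a divisor $D=D_x$, and it meets the other boundary divisors
exactly in $\mathcal E[3]$.

For distinct $P,Q\in\mathcal E(K)$, let $i(P,Q)$ be the valuation of the formal parameter
of $P-Q$ if $P$ and $Q$ have the same reduction, and let it be $0$ otherwise. All of
$\mathcal E[3]$ reduces to the origin. So we can choose $P,P'$ with
\[
0=i(P,0)<i(P',0)<i(T,0)\qquad\text{for all nonzero }T\in\mathcal E[3].
\]
Then $P,P'\notin\mathcal E[3]$, and neither $i(P,T)$ nor $i(P',T)$ depends on
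$T\in\mathcal E[3]$. A rational function $f$ on $\mathcal E$ with divisor
$\sum_{T\in\mathcal E[3]}n_TT$ satisfies $\val f(Q)=\text{const}+\sum n_T\,i(Q,T)$. As
$\sum n_T=0$, we get $\val f(P)=\val f(P')$.

Choose a basis $u_0,\dots,u_{23}$ of $\Lambda_3$ with $\ord_D(u_0)=1$ and $\ord_D(u_j)=0$
for $j\geq1$. The previous paragraph gives $\val u_j(P)=\val u_j(P')$ for $j\geq1$. The
function $u_0$ is a local equation of $D$ at both $P$ and $P'$. By the implicit function
theorem, there are points $C,C'\in\M_2(3)(K)$, arbitrarily close to $P$ and $P'$, with
$u_0(C)=u_0(C')$. When they are close enough, every unit has the same valuation at $C$
and $C'$. In particular $w(C)=w(C')$.

Stable reduction is locally constant on $X_3(K)$, so we can compute it at $P$ and $P'$.
These points represent $\mathcal E$ with $0$ glued to $3P$ and to $3P'$. The reduction of
$\mathcal E$ has no point of order $3$, so $3P$ does not reduce to the origin. Hence the
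stable reduction of $C$ is irreducible with one node. The point $3P'$ is nonzero but
reduces to the origin, so the stable reduction of $C'$ has a separating node.
\end{proof}

\end{document}
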